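# Countable models of Peano continua in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazas and Pavešić asked which Peano continua are weakly homotopy equivalent to countable spaces. They proved that a one-dimensional Peano continuum maps by a weak equivalence to a countable space if and only if its wild set is countable. We extend this criterion to all locally $(n-1)$-connected continua that have dimension at most $n$ or lie in $\mathbb R^{n+1}$. We also determine all weak homotopy types of countable spaces. In particular, if zigzags of weak equivalences are allowed, every Peano continuum has a countable model.

## 1. Introduction

Countable spaces are not assumed to satisfy any separation axiom, and $\mathfrak c=2^{\aleph_0}$. Two spaces have the same *weak homotopy type* if a zigzag of weak homotopy equivalences joins them. A *direct countable model* of $X$ is a single weak equivalence $X\to Y$ with $Y$ countable.

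A space is $LC^k$ if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that all maps $S^j\to V$, $j\le k$, are null-homotopic in $U$. Continua are metrizable, so the $LC^0$ continua are the Peano continua. Following Brazas and Mitra [4], the *wild set* $\mathbf w_n(X)$ consists of the points $x$ for which some sequence of essential maps $S^n\to X$, based at $x$, converges to $x$. We write $\mathbb E_n$ for the shrinking wedge of countably many $n$-spheres.

### Previous results

McCord [12] showed that a simplicial complex maps by a weak equivalence to its face poset. Thus countable polyhedra have direct countable models. Brazas and Matos [3] constructed a countable space with uncountable fundamental group. The strongest previous result I know is the following.

**Theorem (Brazas–Pavešić [2]).** *A one-dimensional Peano continuum $X$ has a direct countable model if and only if $\mathbf w_1(X)$ is countable.*

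### New results

**Theorem A.** *A space $X$ has the weak homotopy type of a countable space if and only if it has countably many path components and $|\pi_n(X,x)|\le\mathfrak c$ for all $n\geq1$ and $x\in X$. In that case there are weak equivalences $X\leftarrow K\to Y$, where $K$ is a CW complex and $Y$ is a countable, locally path-connected $T_0$ space.*

A Hausdorff space with at most $\mathfrak c$ points receives at most $\mathfrak c$ maps from a sphere, because such a map is determined on a countable dense set. Applying Theorem A to Peano continua and to $K(G,1)$ complexes gives the following.

**Corollary.** *Every Peano continuum has the weak homotopy type of a countable space. The fundamental groups of countable spaces are exactly the groups of cardinality at most $\mathfrak c$.*

**Theorem B.** *Let $n\ge1$, and let $X$ be an $LC^{n-1}$ continuum such that $\dim X\le n$ or $X\subset\mathbb R^{n+1}$. The following are equivalent.*

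- (a) *$\mathbf w_n(X)$ is countable.*
- (b) *$X$ has a direct countable model.*
- (c) *$X$ has a direct countable model that is compact, first countable and $T_0$.*

*When $n=1$, these are also equivalent to each of the following.*

- (d) *$X$ has the weak homotopy type of a countable, first countable space.*
- (e) *$\pi_1(X)$ is a quotient of the fundamental group of a countable, first countable space.*

The theorem of [2] is the equivalence (a)⇔(b) for $n=\dim X=1$. Theorem B adds all planar Peano continua, all $n\geq2$, and conditions (d) and (e).

The introduction of [2] says that the Sierpiński carpet and the Menger curve do not have the weak homotopy type of a countable space. This holds for direct models, but Theorem A shows that it fails for zigzags. Theorem B shows that it holds for zigzags to first countable spaces.

The dimension bounds in Theorem B are sharp. The $LC^{n-1}$ continuum $\mathbb E_n\times[0,1]\subset\mathbb R^{n+2}$ has dimension $n+1$ and uncountable wild set. It nevertheless has a direct countable model, since $\mathbb E_n$ does. Outside the hypotheses of Theorem B, Propositions 3 and 4 give a sufficient and a necessary condition for a direct model. I do not claim a characterization there.

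We use the following gluing fact for arbitrary spaces.

**(G)** If $f:A\to A'$ is a weak equivalence, so is $A\cup_\varphi D^n\to A'\cup_{f\varphi}D^n$.

This follows from [8, Corollary 4K.2], applied to the open cell and the complement of its center.

## 2. Collapsing simplices

Simplices are closed, and $\mathring\sigma$ denotes the open simplex. The following lemma is a relative version of McCord's theorem. Its proof generalizes the lifting argument that [2] uses for arcs.

**Lemma 1.** *Let $A$ be closed in a space $Z$, and let $Z\setminus A$ be triangulated by a locally finite simplicial complex. For $U\subset Z$ put*
$$U^\flat=(U\cap A)\cup\{z\in Z\setminus A:\text{ every simplex containing }z\text{ lies in }U\}.$$
*Suppose that $U^\flat$ is open whenever $U$ is open. Then the quotient map $p:Z\to Z^c$ that collapses each open simplex to a point is a weak equivalence.*

The set $U^\flat\setminus A$ is always open, being the complement of a subcomplex in $Z\setminus A$. So the hypothesis concerns only points of $A$.

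*Proof.* The map $p$ is onto. It suffices to show that, given $g:D^k\to Z^c$ and $f:S^{k-1}\to Z$ with $pf=g|S^{k-1}$, there is a lift $\tilde g$ of $g$ extending $f$.

Let $O=g^{-1}(p(Z\setminus A))$. For a vertex $v$ with open star $\operatorname{st}v$, let $O_v=g^{-1}(p(\operatorname{st}v))$. These open sets cover $O$, and each meets only finitely many others.

The $v$-th barycentric coordinate of $f$ is defined on $O\cap S^{k-1}$ and is positive exactly on $O_v\cap S^{k-1}$. Extend it by zero on $O\setminus O_v$, and then by Tietze's theorem to a map $O\to[0,1]$. Add the distance to $S^{k-1}\cup(D^k\setminus O_v)$. The resulting function $g_v$ extends the barycentric coordinate and is positive exactly on $O_v$. Hence
$$\tilde g=\sum_v g_v\,v\Big/\sum_v g_v$$
is a continuous lift on $O$ that agrees with $f$.

For $b\notin O$, let $\tilde g(b)$ be the unique point of $A$ over $g(b)$. If $U$ is an open neighborhood of this point, then $U^\flat\subset U$ is a saturated open neighborhood of it. Therefore $\tilde g^{-1}(U^\flat)=g^{-1}(p(U^\flat))$ is open, and $\tilde g$ is continuous at $b$. ∎

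## 3. Proof of Theorem A

**Proposition 2.** *Let $K$ be a CW complex with a single vertex $*$, based attaching maps, and at most $\mathfrak c$ cells. There is a quotient map $q:K\to Y$ onto a countable $T_0$ space which is a weak equivalence.*

The idea is to label the cells by branches of the binary tree. Two cells are glued along a contractible region that grows with the common initial segment of their labels. Afterwards we collapse simplices.

### The construction

Regard $D^n=\mathbb R^n\cup S^{n-1}$ as the radial compactification of $\mathbb R^n$, and let $\infty\in S^{n-1}$ be the end of the positive first axis. This compactification has the following property.

**(R)** If $z_i\in\mathbb R^n$ converge to $d\in S^{n-1}$ and $|z_i-z_i'|$ is bounded, then $z_i'\to d$.

Triangulate $\mathbb R^n$ by subdividing the integer unit cubes in the standard way. For $k\ge0$ put
$$R_k=[-k,+\infty)\times[-k,k]^{n-1}.$$
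This is a convex subcomplex. Its closure in $D^n$ is $R_k\cup\{\infty\}$, which is homeomorphic to a cone on a cube with apex $\infty$. Let $\ell(\sigma)$ be the least $k$ with $\sigma\subset R_k$. If $\tau$ is a face of $\sigma$, then
$$\ell(\sigma)-1\le\ell(\tau)\le\ell(\sigma).\tag{1}$$

For each $n\ge1$, label the $n$-cells of $K$ by distinct infinite binary sequences. We use the same letter for a cell and its label, and "cell" will mean a cell of positive dimension. Write $s|k$ for the initial segment of $s$ of length $k$. For $s\neq t$, write $s\wedge t$ for the length of their longest common initial segment.

Choose characteristic maps $\Phi_s:D^n\to K$ with $\Phi_s(\infty)=*$. Define $q(*)=*$ and
$$q(\Phi_s(z))=(\sigma,\ s|\ell(\sigma))\qquad\text{for }z\in\mathring\sigma\subset\mathbb R^n.$$
Simplices of different spaces $\mathbb R^n$ are regarded as different, and we call $n$ the *rank* of this point.

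Let $Y$ be the set of values of $q$, with the quotient topology. It is countable. Put $\psi_s=q\Phi_s$. For distinct $n$-cells $s,t$,
$$\psi_s(\mathring\sigma)=\psi_t(\mathring\sigma)\iff\sigma\subset R_{s\wedge t}.\tag{2}$$

Induction over the skeleta of $K$ gives a test for closed sets.

**(C)** A set $E\subset Y$ is closed if, for every $n$ and every $n$-cell $t$, the closure in $D^n$ of $\psi_t^{-1}(E)\cap\mathbb R^n$ lies in $\psi_t^{-1}(E)$.

The *faces* of a point $(\sigma,u)$ are the points $(\tau,u|\ell(\tau))$, where $\tau$ is a face of $\sigma$, possibly $\sigma$ itself. The only face of $*$ is $*$. By (C) and the continuity of the maps $\psi_s$, the closure of a point is its set of faces. Thus $Y$ is $T_0$.

Let $F$ be a nonempty finite subcomplex of $K$. Put $Y_F=q(F)$, and let $N_F$ be the set of points that have a face in $Y_F$. Both carry the subspace topology. By (2), each set $\psi_t^{-1}(Y_F)\cap\mathbb R^n$ is empty, some $R_k$, or all of $\mathbb R^n$. Since these sets are convex, every $y\in N_F$ has a largest face in $Y_F$. Call it $r(y)$.

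### Step 1. The map $F\to Y_F$ is a quotient map, and $Y_F$ is a deformation retract of $N_F$

Let $C\subset Y_F$ be such that $q^{-1}(C)\cap F$ is closed. We show that $r^{-1}(C)$ is closed in $N_F$. This proves both that $C=r^{-1}(C)\cap Y_F$ is closed in $Y_F$ and that $r$ is continuous.

The set $C$ contains the faces of its points. Let $E$ be the set of all faces of points of $r^{-1}(C)$. If $y'\in N_F$ is a face of $y$, then $r(y')$ is a face of $r(y)$. Consequently
$$E\cap N_F=r^{-1}(C),\qquad E\cap Y_F=C.$$
It remains to verify (C) for $E$.

If $t$ is a cell of $F$, then $\psi_t^{-1}(E)=\psi_t^{-1}(C)$ is closed. Let $t$ be an $n$-cell outside $F$, and consider the subcomplex $L=\psi_t^{-1}(E)\cap\mathbb R^n$.

For a simplex $\tau\subset L$, the point $\psi_t(\mathring\tau)$ is a face of some $y=(\sigma,u)$ with $r(y)=\psi_s(\mathring\rho)\in C$, where $s$ is an $n$-cell of $F$. Both $t|\ell(\tau)$ and $s|\ell(\rho)$ are initial segments of $u$. By (1), $\ell(\tau)\le (s\wedge t)+1$. As $F$ is finite, $L$ lies in some $R_k$. Its only possible limit point in $S^{n-1}$ is therefore $\infty$.

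The simplices $\tau$ and $\rho$ above lie in a common unit cube. So if $\infty\in\overline L$, then (R) shows that $\infty$ belongs to one of the finitely many closed sets $\psi_s^{-1}(C)$. In that case $*\in C\subset E$, which verifies (C).

Finally, define $H(y,0)=r(y)$ and $H(y,a)=y$ for $0<a\le1$. Since $r(y)\in\overline{\{y\}}$, an open set $U\subset N_F$ has the open preimage
$$H^{-1}(U)=(r^{-1}(U)\times[0,1])\cup(U\times(0,1]).$$
So $H$ is a homotopy from $r$ to the identity, fixed on $Y_F$.

### Step 2. Every compact set $C\subset Y$ lies in some $N_F$

Say that $y$ *touches* an $n$-cell $t$ if it has a face in $\psi_t(\mathbb R^n)$. The *stem* of $y=(\sigma,u)$ is $u|m$, where $m$ is the least value of $\ell$ on the faces of $\sigma$. A point of rank $n$ touches exactly those $n$-cells whose labels extend its stem.

Suppose that $C$ lies in no $N_F$. Then for every finite set of cells, some point of $C\setminus\{*\}$ touches none of them. We construct $y_i\in C\setminus\{*\}$ such that each cell is touched by $y_i$ for only finitely many $i$.

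If $C$ contains points of infinitely many ranks, choose the $y_i$ with distinct ranks. Otherwise there is an $n$ for which the set $\Sigma$ of stems of rank-$n$ points of $C$ is not covered by the initial segments of finitely many $n$-cells. Let $T$ be the set of $n$-cells that have infinitely many initial segments in $\Sigma$.

- If $T$ is finite, delete from $\Sigma$ the initial segments of members of $T$. Infinitely many strings remain, and each $n$-cell extends only finitely many of them. List them as $u_1,u_2,\dots$.
- If $T$ is infinite, choose $s_i\in T$ converging to some $s\in\{0,1\}^{\mathbb N}$, with $s_i\ne s$. Choose an initial segment $u_i\in\Sigma$ of $s_i$ that has length at least $i$ and is not an initial segment of $s$. A sequence extending infinitely many $u_i$ would equal $s$, so there is no such sequence.

In either case, take $y_i\in C$ of rank $n$ with stem $u_i$.

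The sets $E_m=\bigcup_{i\ge m}\overline{\{y_i\}}$ are closed by (C), because their preimages in each open cell are finite subcomplexes. They decrease, they all meet $C$, and their intersection is empty. This contradicts the compactness of $C$.

### Step 3. The map $F\to Y_F$ is a weak equivalence

We use induction on $n=\dim F$. The case $n=0$ is trivial. Let $F'$ be the $(n-1)$-skeleton of $F$, let $A=Y_{F'}$, and let $s_1,\dots,s_m$ be the $n$-cells of $F$.

Form $Z_j$ from $A$ by attaching $j$ discs along the maps $\psi_{s_i}|S^{n-1}$, $i\le j$, and identifying the copies of $R_{s_i\wedge s_{i'}}$ in discs $i$ and $i'$. By (2), these identifications are transitive.

For $j\ge2$ we have $Z_j=Z_{j-1}\cup_B D^n$, where
$$B=S^{n-1}\cup R_k,\qquad k=\max_{i<j}\,(s_i\wedge s_j).$$
The space $B$ is a sphere with a cone attached at its apex, so it strongly deformation retracts to $S^{n-1}$. The natural retraction $Z_{j-1}\cup_{S^{n-1}}B\to Z_{j-1}$ is therefore a homotopy equivalence. The inclusion $B\subset D^n$ is a cofibration, since both spaces are compact ANRs. Hence
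$$Z_{j-1}\cup_{S^{n-1}}D^n\longrightarrow Z_j$$
is a pushout of a homotopy equivalence along a cofibration, and so is a homotopy equivalence. Starting from the weak equivalence $F'\to A$ and applying (G) one cell at a time, we find that $F\to Z_m$ is a weak equivalence.

The space $Z_m\setminus A$ is a locally finite simplicial complex, made of $m$ copies of $\mathbb R^n$ glued along convex subcomplexes. The map $Z_m\to Y_F$ is a quotient map by Step 1. Its fibers are the points of $A$ and the open simplices. It remains to check the hypothesis of Lemma 1.

Let $\chi_i:D^n\to Z_m$ be the $i$-th disc. Suppose that $U$ is open and $U^\flat$ is not. Then for some $i$ there are points $z_l\in\mathbb R^n$ converging to $d\in S^{n-1}$, with $\chi_i(d)\in U$ and $\chi_i(z_l)\notin U^\flat$. After passing to a subsequence, there are an index $j$ and simplices $\sigma_l\ni z_l$ such that
$$\chi_j(z_l)=\chi_i(z_l),\qquad \chi_j(\sigma_l)\not\subset U.$$
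If $j\ne i$, then $z_l\in R_{s_i\wedge s_j}$, so $d=\infty$. In either case $\chi_j(d)=\chi_i(d)\in U$. But $\sigma_l\to d$ by (R), contradicting the continuity of $\chi_j$. So Lemma 1 applies.

### Conclusion

By Steps 1 and 3, each map $F\to N_F$ is a weak equivalence. By Step 2,
$$\pi_k(Y,*)=\varinjlim_F\pi_k(N_F,*).$$
Also $\pi_k(K,*)=\varinjlim_F\pi_k(F,*)$, and both $K$ and $Y$ are path-connected. This proves Proposition 2. ∎

*Proof of Theorem A.* A countable space $Y$ has countably many path components. To a based map $g:S^n\to Y$ associate the family of closed sets $g^{-1}(\overline{\{y\}})$, $y\in Y$. There are at most $\mathfrak c$ such families. If $g$ and $g'$ have the same family, then $g(z)$ and $g'(z)$ lie in the same open sets for every $z$. Jumping from $g$ to $g'$ is then a continuous based homotopy. Thus $|\pi_n(Y)|\le\mathfrak c$, which proves necessity.

For sufficiency, we may treat the path components of $X$ separately. The usual CW approximation $K\to X$ [8, §4.1] starts with one vertex and attaches cells by based maps. At each stage, the cells are indexed by elements of homotopy groups of $X$ and of the complex already built.

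A complex with at most $\mathfrak c$ cells is Hausdorff and has at most $\mathfrak c$ points, so its homotopy groups have cardinality at most $\mathfrak c$. By induction, $K$ has at most $\mathfrak c$ cells, and Proposition 2 applies. The resulting space $Y$ is locally path-connected because it is a quotient of $K$. ∎

## 4. Constructing direct models

Let $Q=[0,1]^{\mathbb N}$. Edwards' ANR theorem and Chapman's triangulation theorem [5, Chapters XIV and XI] together give the following. If $M$ is a locally compact separable metric ANR, then $M\times Q\cong P\times Q$ for some countable, locally finite simplicial complex $P$.

**Proposition 3.** *Let $X$ be a compact metric space and $W\subset X$ a countable closed set such that $X\setminus W$ is an ANR. Then $X$ has a direct countable model that is compact, first countable and $T_0$.*

*Proof.* In a metric space containing $W$, write $\rho(z)=\min(1,\operatorname{dist}(z,W))$, with $\rho=1$ if $W$ is empty. Put
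$$X'=\{(x,\rho(x)a):x\in X,\ a\in Q\}\subset X\times Q.$$
This compact metric space deformation retracts to $X\times\{0\}$. Identify $W$ with $W\times\{0\}$. Then $X'\setminus W\cong(X\setminus W)\times Q$, so we may identify $X'\setminus W$ with a product $P\times Q$ as above. Distances below are measured in $X'$.

For each simplex $\sigma$ of $P$, compactness of $\sigma\times Q$ gives an integer $m(\sigma)$ with the following property: changing the $Q$-coordinates of a point $z\in\sigma\times Q$ beyond the first $m(\sigma)$ moves it by at most $\rho(z)$.

Let $\lambda_i:P\to[0,1]$ be affine on simplices, equal to $1$ at the vertices of simplices with $m(\sigma)\ge i$, and equal to $0$ at all other vertices. Only finitely many $\lambda_i$ are nonzero on each simplex. Hence
$$P'=\{(x,a)\in P\times Q:a_i\le\lambda_i(x)\text{ for all }i\}$$
is a countable, locally finite complex of convex polytopes.

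Moving each $a_i$ linearly to $\min(a_i,\lambda_i(x))$ deformation retracts $P\times Q$ to $P'$. Each point $z$ moves by at most $\rho(z)$, so the deformation extends by the identity on $W$. Thus $X$ is homotopy equivalent to the compact space $Z=W\cup P'$.

Triangulate $P'$ so finely that $\operatorname{diam}\sigma\le\min_\sigma\rho$ for every simplex $\sigma$. Simplices that come near $W$ are then small, so $U^\flat$ is open for every open $U\subset Z$. By Lemma 1, $Z\to Z^c$ is a weak equivalence.

The space $Z^c$ is countable and compact. It is $T_0$ because the points of $W$ are closed and the complement of $W$ is open and is a face poset. Each point of that poset has a smallest neighborhood. At $w\in W$, the images of the sets $B(w,1/j)^\flat$ form a neighborhood base. ∎

## 5. Obstructions

In this section $X$ is any path-connected metric space. A map $c:X\to S^n$ is *supported in* $V$ if it sends $X\setminus V$ to the base point.

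Let $\mathbf d_n(X)$ be the set of points $x$ with the following property. For every neighborhood $V$ of $x$, there are a map $\alpha:S^n\to V$ based at $x$ and a map $c:X\to S^n$ supported in $V$ such that $\deg(c\alpha)\ne0$. Clearly $\mathbf d_n(X)\subset\mathbf w_n(X)$.

For $x\in\mathbf d_n(X)$, choose such pairs $(\alpha_j,c_j)$ for the balls $B(x,1/j)$. Each $c_i$ is non-surjective on some neighborhood of $x$. After passing to a subsequence, $c_i$ is non-surjective on $\bigcup_{j>i}\operatorname{im}\alpha_j$. We call this a *detecting sequence* at $x$. Its matrix $d_{ij}=\deg(c_i\alpha_j)$ is lower triangular with nonzero diagonal.

**Proposition 4.** *A weak equivalence $f:X\to Y$ to any space is injective on $\mathbf d_n(X)$ for every $n\ge1$.*

For one-dimensional, locally path-connected $X$ and $n=1$, this is in [2]. Brazas and Mitra [4, §4] suggested, for trees with copies of $\mathbb E_n$ attached, that infinite sums of Whitehead products should prevent a weak equivalence from identifying wild points. We carry out this suggestion in general by a rank argument.

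*Proof for $n\ge2$.* We use three known facts.

1. For $m\ge2$ we have $\pi_m(\mathbb E_m)\cong\mathbb Z^{\mathbb N}$, with the $l$-th sphere corresponding to the unit vector $e_l$ (Eda–Kawamura [7]).
2. A homomorphism $\mu:\mathbb Z^{\mathbb N}\to\mathbb Z$ vanishes on almost all $e_l$ and satisfies $\mu(k)=\sum_l k_l\mu(e_l)$ (Specker [13]).
3. The linking number of the preimages of regular values in the two spheres defines a homomorphism $h:\pi_{2n-1}(S^n\vee S^n)\to\mathbb Z$, the classical Hilton–Hopf invariant. With suitable signs, its value on the Whitehead product $[a\iota_1,b\iota_2]$ is $ab$.

Suppose that $x\ne x'$ lie in $\mathbf d_n(X)$ and that $f(x)=f(x')=y$. Choose neighborhoods $V,V'$ of $x,x'$ with disjoint closures. Choose detecting sequences $(\alpha_j,c_j)$ and $(\alpha'_j,c'_j)$ at $x$ and $x'$, with images and supports in $V$ and $V'$ respectively. Call their matrices $d$ and $d'$.

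Each pair $(c_i,c_j')$ defines a map $X\to S^n\vee S^n$. For $\beta\in\pi_{2n-1}(X,x)$ put
$$M(\beta)_{ij}=h\big((c_i,c_j')\circ\beta\big).$$
Each entry is a homomorphism in $\beta$. Base points do not matter, since $S^n\vee S^n$ is simply connected.

*The matrix $M(\beta)$ has finite rank.* Choose disjoint compact polyhedra $P,P'\subset S^{2n-1}$ containing $\beta^{-1}(\overline V)$ and $\beta^{-1}(\overline{V'})$. Make $c_i\beta$ and $c_j'\beta$ transverse to a point other than the base point, without enlarging their supports. The preimages of that point are $(n-1)$-cycles in $P$ and $P'$, and $M(\beta)_{ij}$ is their linking number. Linking is a bilinear pairing
$$H_{n-1}(P)\times H_{n-1}(P')\to\mathbb Z$$
of finitely generated groups. This proves the assertion.

The standard representatives of the Whitehead products $[f\alpha_l,f\alpha_l']$ have images in $f(\operatorname{im}\alpha_l\cup\operatorname{im}\alpha_l')$. They converge to $y$, so they define a map $\mathbb E_{2n-1}\to Y$. By fact 1 we obtain a homomorphism
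$$\Psi:\mathbb Z^{\mathbb N}\to\pi_{2n-1}(Y,y)\xrightarrow{\,f_\#^{-1}\,}\pi_{2n-1}(X,x).$$

Since $f$ is onto on $\pi_1$, there is a path $\gamma$ from $x$ to $x'$ whose image under $f$ is a null-homotopic loop. Therefore $\Psi(e_l)=[\alpha_l,\gamma\cdot\alpha'_l]$, and $M(\Psi(e_l))_{ij}=d_{il}d'_{jl}$ by fact 3. Fact 2 now gives
$$M(\Psi(1,1,\dots))_{ij}=\sum_l d_{il}d'_{jl}.$$
By triangularity, the upper left $m\times m$ block has determinant $\prod_{l\le m}d_{ll}d'_{ll}\ne0$ for every $m$. This matrix has infinite rank, a contradiction. ∎

For $n=1$ we work with abstract homomorphisms. Let $Y$ be path-connected, and let $\phi:\pi_1(Y)\to\pi_1(X)$ be any homomorphism. It induces $\phi_*:H_1(Y)\to H_1(X)$. For a loop $\lambda$ in $Y$ and a map $c:X\to S^1$, put
$$\langle c,\lambda\rangle=c_*\phi_*[\lambda]\in\mathbb Z.$$
Say that $y\in Y$ *sees* $x\in X$ if there are loops $\lambda_j$ based at $y$ and converging to $y$, and maps $c_j$ supported in $B(x,1/j)$, such that $\langle c_j,\lambda_j\rangle\ne0$ for all $j$.

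**Lemma 5.** *No point of $Y$ sees two different points of $X$.*

*Proof.* We use a diagonal argument in the style of Higman [9] and Eda [6]. It rests on Higman's theorem that every homomorphism from $\pi_1(\mathbb E_1)$ to a free group factors through the retraction onto finitely many circles.

Suppose that $y$ sees $x$ by $(\lambda_j,c_j)$ and sees $x'\neq x$ by $(\lambda_j',c_j')$. After discarding finitely many terms, the supports lie in neighborhoods $V,V'$ with disjoint closures. Change base points so that $\phi$ maps $\pi_1(Y,y)$ to $\pi_1(X,x_0)$, where $x_0\notin\overline V\cup\overline{V'}$. The maps $(c_j,c_j'):X\to S^1\vee S^1$ induce homomorphisms
$$\theta_j:\pi_1(X,x_0)\to F(a,b)$$
to the free group of rank two. Let $\|g\|$ be the least number of factors needed to write $g$ as a product of powers of $a$ and powers of $b$.

For each loop $\beta$ at $x_0$,
$$\sup_j\|\theta_j[\beta]\|<\infty.\tag{3}$$
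To see this, divide $\beta$ into finitely many paths, each missing $\overline V$ or missing $\overline{V'}$, and merge consecutive paths of the same type. All division points then lie outside both sets. For every $j$, each piece contributes a power of one generator, which proves (3).

One of the loops $\lambda_j$, $\lambda_j'$, $\lambda_j\lambda_j'$ pairs nontrivially with both $c_j$ and $c_j'$. These chosen loops define a map $\mathbb E_1\to Y$. Composing with $\phi$ gives $\omega:\pi_1(\mathbb E_1)\to\pi_1(X,x_0)$.

Let $e_j$ be the class of the $j$-th circle. Both exponent sums of $g_j=\theta_j\omega(e_j)$ are nonzero. Its cyclically reduced form thus involves both generators, so $\|g_j^k\|\to\infty$ as $k\to\infty$.

Choose $j_1<j_2<\cdots$ so that $\theta_{j_i}\omega$ factors through the retraction onto the circles of index less than $j_{i+1}$. For the infinite product $w=e_{j_1}^{k_1}e_{j_2}^{k_2}\cdots$ we have
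$$\theta_{j_i}\omega(w)=u_i\,g_{j_i}^{k_i},$$
where $u_i$ depends only on $k_1,\dots,k_{i-1}$. Choose the $k_i$ successively so that $\|u_ig_{j_i}^{k_i}\|\ge i$. Then $\omega(w)$ violates (3). ∎

*Proof of Proposition 4 for $n=1$.* Take $\phi=f_\#^{-1}$. If $(\alpha_j,c_j)$ is a detecting sequence at $x$, the loops $f\alpha_j$ show that $f(x)$ sees $x$. Apply Lemma 5. ∎

**Proposition 6.** *Suppose that $Y$ is countable and first countable, and that there is a surjective homomorphism $\phi:\pi_1(Y,y_0)\to\pi_1(X)$. Then $\mathbf d_1(X)$ is countable.*

*Proof.* We may assume that $Y$ is path-connected. By Lemma 5, it suffices to show that each $x\in\mathbf d_1(X)$ is seen by some point of $Y$. Take a detecting sequence $(\alpha_j,c_j)$ at $x$, and define
$$\kappa:H_1(Y)\to\mathbb Z^{\mathbb N}\Big/\bigoplus_{\mathbb N}\mathbb Z,\qquad \kappa[\lambda]=(\langle c_i,\lambda\rangle)_i.$$
The degree of $c_i$ on the infinite product $\alpha_1^{k_1}\alpha_2^{k_2}\cdots$ is $\sum_{j\le i}d_{ij}k_j$. These degrees determine the sequence $(k_j)$. Since $\phi$ is onto and $\bigoplus_{\mathbb N}\mathbb Z$ is countable, $\kappa$ has uncountable image.

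Suppose that no point sees $x$. By first countability, each $y$ has an open neighborhood in which all loops at $y$ are killed by $\kappa$. Let $U_y$ be the path component of $y$ in this neighborhood. Then $\kappa$ kills all loops in $U_y$.

For each $y$ and each pair of points of $U_y$, fix a path in $U_y$ joining them. This is a countable collection of paths.

Any loop $\lambda$ maps a neighborhood of each parameter $t$ into $U_{\lambda(t)}$. It is therefore a finite concatenation of paths, each lying in some $U_y$. Replacing these paths by the fixed ones does not change $\kappa[\lambda]$. So $\kappa$ has countable image, a contradiction. ∎

## 6. Proof of Theorem B

The next result shows that the conditions in Propositions 3 and 4 match for the spaces in Theorem B.

**Proposition 7.** *Let $X$ be as in Theorem B. Then $\mathbf d_n(X)=\mathbf w_n(X)$, this set is closed, and its complement is an ANR.*

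*Proof.* Put $M=X\setminus\mathbf d_n(X)$. We distinguish case (i), $\dim X\le n$, from case (ii), $X\subset\mathbb R^{n+1}$. In case (i), also embed $X$ in a Euclidean space. We use the Euclidean metric.

**Step 1. Small spheres near points of $M$.** Each $x\in M$ has a path-connected open neighborhood $V_x$ for which there is no pair $(\alpha,c)$ as in the definition of $\mathbf d_n$. By path-connectedness, there is no such pair with an unbased $\alpha$ either. Hence $V_x\subset M$, and $M$ is open.

After shrinking $V_x$, every $\alpha:S^n\to V_x$ has the following property in the respective case.

- (i) Every map $c:\operatorname{im}\alpha\to S^n$ satisfies $\deg(c\alpha)=0$.
- (ii) The winding number of $\alpha$ about every point of $\mathbb R^{n+1}\setminus X$ is zero.

For (i), extend $c$ by the base point on $X\setminus V_x$. Since $\dim X\le n$, it then extends over $X$, and the choice of $V_x$ applies.

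Suppose that (ii) fails in every neighborhood of $x$, and let $B$ be any open ball centered at $x$. Then there is a point $p\in B\setminus X$. Choose a smaller concentric ball $B'$ missing $p$. There is a sphere $\alpha$ in $X\cap B'$, based at $x$, with nonzero winding number about some $p'\in B'\setminus X$.

Regard $S^{n+1}$ as the one-point compactification of $\mathbb R^{n+1}$. Choose a homotopy equivalence $c:S^{n+1}\setminus\{p,p'\}\to S^n$ that sends the closed ball $S^{n+1}\setminus B$ to the base point. Its restriction to $B'\setminus\{p'\}$ is a homotopy equivalence, so $\deg(c\alpha)\ne0$. As $B$ was arbitrary, $x\in\mathbf d_n(X)$, a contradiction.

**Step 2. If $n=1$, then $M$ is $LC^1$.** Let $C$ be the image of a loop in $V_x$. In case (i), $C$ contains no simple closed curve. It is therefore a dendrite or a point, and is contractible.

In case (ii), let $\widehat C$ be the union of $C$ and its bounded complementary domains. A planar Peano continuum that separates two points contains a simple closed curve separating them [11, §61]. So property (ii) forces $\widehat C\subset X$. The set $\widehat C$ is a Peano continuum that does not separate the plane, and hence is an absolute retract [1, V.13]. It has the same diameter as $C$.

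In both cases small loops contract in small sets.

**Step 3. If $n\ge2$, then $M$ is $LC^n$.** This is a version of Hurewicz's classical local theorem, and we give a direct proof. For $\alpha:S^n\to V_x$ put $C_\alpha=X\cap\operatorname{conv}(\operatorname{im}\alpha)$. We first show that $\alpha$ is null-homologous in every open Euclidean neighborhood $O$ of $C_\alpha$.

In case (i), the inclusion $\operatorname{im}\alpha\to O$ factors up to homotopy through a finite nerve $N$ of dimension at most $n$. A nonzero class in $H_n(N)$ has a nonzero coefficient on some $n$-simplex. Collapsing the complement of that open simplex would contradict (i). In case (ii), $\alpha$ has winding number zero about every point outside $C_\alpha$, and Alexander duality applies.

Since $X$ is compact and $LC^{n-1}$, extension over successive skeleta gives the standard realization property.

**(L)** For each $\varepsilon>0$ there is $\delta>0$ such that the following holds. Let $L$ be a finite complex of dimension at most $n$, and let $L_0$ be a subcomplex containing all vertices. If $g:L_0\to X$ satisfies $\operatorname{diam}g(\sigma\cap L_0)<\delta$ for all simplices $\sigma$, then $g$ extends over $L$ with $\operatorname{diam}g(\sigma)<\varepsilon$ for all $\sigma$.

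A *perforated ball* is $D^{n+1}$ minus the interiors of finitely many disjoint closed round balls lying in its interior. We call these balls *holes*.

*Claim.* For each $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property. If $x\in M$ and $\alpha:S^n\to V_x$ has diameter less than $\delta(\varepsilon)$, then for every $\eta>0$ the map $\alpha$ extends to a map of a perforated ball into $X$ of diameter less than $\varepsilon$, whose restriction to the boundary of each hole has diameter less than $\eta$.

To prove the claim, choose $\delta=\delta(\varepsilon)<\varepsilon/3$ so that $2\delta$ works for $\varepsilon/3$ in (L). We may assume $\eta\le\delta$. Let $O$ be the $\zeta$-neighborhood of $C_\alpha$, where $3\zeta$ works for $\eta/2$ in (L).

Since $\alpha$ is null-homologous in $O$, it extends to a map $L\to O$, where $L\supset S^n$ is a finite complex in which $S^n$ bounds. For example, take the mapping cylinder of a simplicial approximation to $\alpha$ in a sufficiently large compact polyhedron in $O$.

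Subdivide $L$ so that all simplices have images of diameter less than $\zeta$. Move the images of the vertices outside $S^n$ to nearest points of $C_\alpha$. By (L), we obtain $g:L^{(n)}\to X$ extending $\alpha$, with every simplex having image of diameter less than $\eta/2$. The whole image has diameter less than $2\delta$.

Put $L^+=L^{(n)}\cup\operatorname{Cone}(L^{(n-1)})$, and send the cone point into $C_\alpha$. By (L), $g$ extends over $L^+$ with diameter less than $\varepsilon$.

The complex $L^+$ is homotopy equivalent to a wedge of $n$-spheres, so $\pi_n(L^+)=H_n(L^+)$. In this group, $S^n$ is a finite sum of oriented boundaries of $(n+1)$-simplices of $L$. Thus the inclusion $S^n\to L^+$ extends over a perforated ball, with the boundary of each hole mapped to the boundary of one such simplex. Composing with $g$ proves the claim.

Now fix $x\in M$ and $\varepsilon>0$ with $X\cap B(x,2\varepsilon)\subset V_x$. For $k\geq1$ put $\varepsilon_k=2^{-k}\varepsilon$ and $\delta_k=\delta(\varepsilon_k)$. Let $\alpha$ be an $n$-sphere in $X\cap B(x,\delta_1/2)$. Apply the claim to $\alpha$ with parameters $(\varepsilon_1,\delta_2)$, then in each hole with parameters $(\varepsilon_2,\delta_3)$, and so on. All images stay within $3\varepsilon/2$ of $x$, so the process continues indefinitely.

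Extend the $k$-th stage to a function $G_k:D^{n+1}\to X$ by giving it, on each open hole, a constant value taken on the boundary of that hole. Then $|G_{k+1}-G_k|\le\varepsilon_{k+1}$, and the oscillation of $G_k$ at every point is at most $\delta_{k+1}$. The functions $G_k$ therefore converge uniformly to a continuous null-homotopy of $\alpha$ in $X\cap B(x,2\varepsilon)$.

**Step 4. Conclusion.** Since $M$ is open and $LC^n$, it misses $\mathbf w_n(X)$. Hence $\mathbf w_n(X)=\mathbf d_n(X)$.

In case (i), $M$ is an $LC^n$ metric space of dimension at most $n$, and so is an ANR [10, Chapter V].

In case (ii), we use the Kuratowski–Dugundji theorem [10, Chapter V]: a map into an $LC^n$ metric space, defined on a closed subset of a metric space of dimension at most $n+1$, extends to a neighborhood. The set $M$ is closed in the open set $\mathbb R^{n+1}\setminus\mathbf d_n(X)$. Extending its identity map exhibits $M$ as a retract of a Euclidean open set, so $M$ is an ANR. ∎

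*Proof of Theorem B.* Propositions 7 and 3 give (a)⇒(c), and (c)⇒(b) is immediate. Propositions 4 and 7 give (b)⇒(a). For $n=1$, the implications (c)⇒(d)⇒(e) are immediate, and Propositions 6 and 7 give (e)⇒(a). ∎
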